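\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\n}{\nabla}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
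\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\title[A Liouville theorem for irregular connections]{A Liouville theorem for moduli of irregular connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive group. The meromorphic $G$-connections on a
projective curve with prescribed formal types at the poles form an
algebraic stack. We show that every regular function on the normalization
of its closure is locally constant. No condition is imposed on the genus
or on the formal types, which may be irregular, ramified and resonant. The
stack is already closed if the formal monodromies are semisimple. For the
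proof, we reduce modulo a large prime $p$ and transfer the function to a
variety of Higgs bundles whose degree is bounded independently of $p$. Its
poles on this variety have order $O(1/p)$, so it has none.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Hilbert correspondence identifies a moduli space of
meromorphic connections on a curve with a space of monodromy and Stokes
data. The latter is an affine variety~\cite{BY}, but the identification is
only analytic, and the two algebraic structures can be very different. In
rank one, the Betti space is a torus, while the de Rham space is the
universal vector extension of the Jacobian, which has no nonconstant
regular functions (see \cite{Lau}). It is natural to ask whether every de
Rham moduli space with fixed formal types has this property. The question
also arises in the geometric Langlands program, where one needs to know
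the endomorphisms of the structure sheaf of the stack of connections.

For connections without poles, a positive answer was given by Biswas for
topologically trivial bundles in genus one~\cite{Bi}, and by Gaitsgory and
Raskin in genus at least two, as a consequence of their work on the
geometric Langlands conjecture~\cite[Corollary 5.6.3]{GR}. Much less is
known when there are poles. Arinkin treated rank two connections on
$\mathbb{P}^1$ with four simple poles~\cite{Ar}, and Arinkin and Fedorov
allowed these poles to coalesce~\cite{AF}. Biswas and
Raghavendra~\cite{BR} and Singh~\cite{Si} considered logarithmic
connections with scalar residues in genus at least three. For logarithmic
connections with arbitrary exponents, Biswas, Inaba, Komyo and Saito
proved that the transcendence degree of the algebra of functions is at
most half the dimension of the moduli space~\cite{BIKS}. Their bound comes
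from degenerating connections to Higgs fields, and it is the dimension of
a Hitchin base. To go further along these lines, one must show that no
Hitchin Hamiltonian survives the deformation. Irregular singularities add
another difficulty, since rescaling a connection changes its formal type.

In this paper, we answer the question for all connected reductive groups,
all curves and all formal types. Let $\cM(\bA)$ be the reduced stack of
$G$-connections with a given collection $\bA$ of formal types, and let
$\bM(\bA)$ be its closure in the stack of meromorphic connections. Our
main result, Theorem~\ref{main}, states that \emph{every regular function
on the normalization of $\bM(\bA)$ is locally constant}. The two stacks
coincide when the formal monodromies are semisimple, and
Example~\ref{closureneeded} shows that one must take the closure in
general. Theorem~\ref{lattices} is a version in which one also prescribes
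how the bundle extends over the poles. In particular, the transcendence
degree studied in \cite{BIKS} is zero (Corollary~\ref{parabolic}).

The proof begins in Section~\ref{sec:bounded} with a growth estimate. A
degenerating family of connections either has a limit or has, in a
suitable gauge, a nonnilpotent leading term. We obtain this by minimizing
depth over the Bruhat--Tits building, following Moy and Prasad~\cite{MP}
and the adaptation of their argument to connections by Bremer and
Sage~\cite{BS1}; here, the loop variable is the parameter of the family.
It follows that a regular function $f$ is bounded by a fixed power of the
size of the leading term. In characteristic $p$, the leading term of the
$p$-curvature is the $p$-th power of that of the connection
(cf.~\cite{LP}). Thus, if $h$ denotes the characteristic polynomial of the
$p$-curvature, then $f$ grows at most like $|h|^{\ell/p}$, with $\ell$
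independent of $p$.

This estimate alone does not force $f$ to be constant. For example, if the
formal types are allowed to vary, then the trace of a residue is a
function $f$ for which $f^p-f$ is a coefficient of $h$. To exclude such
equations, we show in Section~\ref{sec:higgs} that connections with fixed
formal types are twists of Higgs bundles lying in a family bounded
independently of $p$. The twisting construction is due to Chen and
Zhu~\cite{CZ} for connections without poles, and it builds on
\cite{BB,OV,Gr}. Logarithmic versions appear in \cite{LS,dCZ,Sh}. We
extend the construction to arbitrary formal types and supply the uniform
bounds. In Section~\ref{sec:functions}, we conclude that $f$ is a rational
function on a projective variety of bounded degree, with poles of order
less than one.

Our arguments use valuations, so they say nothing about nilpotent
functions or about the higher cohomology of the structure sheaf. It would
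be interesting to know whether the same comparison can be used to study
these.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected reductive group over $\C$ with Lie algebra $\fg$.
We use the same notation for its split form over other rings. Fix a
maximal torus $T$ with Lie algebra $\ft$ and root system $\Phi$, root
homomorphisms $x_\alpha$ with $e_\alpha=dx_\alpha(1)$, and a faithful
representation $V$ of dimension $n$.

Let $X$ be a smooth connected projective curve, $S\subset X$ a finite set,
and $U=X\setminus S$. We may add to $S$ points at which the connections
are required to be nonsingular. We therefore assume that $S$ is nonempty
and that there is a function $z$ on $U$ with $dz$ nowhere zero. Set
$\partial=d/dz$.

\subsection{Formal types}

Fix $x\in S$ and a local parameter $t$ at $x$. Given $e\ge1$, write
$u^e=t$, $\tau=u\frac{d}{du}$ and $\zeta=\exp(2\pi i/e)$. For a ring $R$
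understood from the context, set $\fg_j=u^j\fg(R[[u]])$, and for $j\ge 0$,
let $G_j\subset G(R[[u]])$ be the $j$-th congruence subgroup. We use
similar notation for other groups. The gauge action on the matrix $B$ of a
connection $\tau+B$ is $g\cdot B=\Ad(g)B-\tau(g)g^{-1}$.

By the Hukuhara--Turrittin--Levelt theorem for reductive groups~\cite{BV},
every $G$-connection over $\C((t))$ is described by the following data:
\begin{itemize}
\item an integer $e$ and an element $q\in u^{-1}\ft[u^{-1}]$, whose
coefficients have as centralizer a Levi subgroup $L$;
\item an element $\Lambda\in\fl=\Lie L$ with no nonzero rational
eigenvalue in any representation of $G$; and
\item an element $\gamma\in G$ with $\gamma^e=1$ such that $A=q+\Lambda$
is fixed by the action of $\Gamma=\Z/e\Z$ on loops generated by
$g(u)\mapsto\gamma g(\zeta u)\gamma^{-1}$.
\end{itemize}
The connection is the descent of $\tau+A$, and its formal monodromy is
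$\gamma\exp(-2\pi i\Lambda/e)$. (To arrange the condition on eigenvalues,
factor the formal monodromy in this way inside the commutative algebraic
group it generates, move the rational part of $\Lambda$ into $\gamma$
using a $\Q$-linear projection $\C\to\Q$, and enlarge $e$.) We refer to
these data as the \emph{formal type} $A$, and we let $r\ge 0$ be the order
of the pole of $q$.

The next lemma is a form of the classical splitting lemma~\cite{BV}. We
need it for both the gauge action and the adjoint action. When $L$ is a
torus, the two actions are treated in parallel in \cite[Sections 4 and
5]{BS2}. After ordering the roots, each $g\in G_1$ can be written uniquely
as $l\prod_{\alpha\notin\Phi_L}x_\alpha(c_\alpha)$ with $l\in L_1$ and
$c_\alpha\in uR[[u]]$.

\begin{lem}\label{split}
Suppose that $b\in\ft(R((u)))$ is killed by the roots of $L$ and that
$\alpha(b)$ is a unit of $R[[u]]$ times a negative power of $u$ for every
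other root $\alpha$. Take $b_0\in\fl(R)$, and let $g*B$ denote either the
gauge action or the adjoint action.
\begin{enumerate}
\item An element $g\in G_1$ preserves $b+b_0+\fg_1$ if and only if
$\alpha(b)c_\alpha\in uR[[u]]$ for all $\alpha\notin\Phi_L$.
\item If $B\in b+b_0+\fg_1$, then the elements $g\in G_1$ with
$g*B\in\fl(R((u)))$ form a single coset $L_1g$. They preserve
$b+b_0+\fg_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $L_1$ preserves both $b+b_0+\fg_1$ and $\fl(R((u)))$. Let
$g=\prod x_\alpha(c_\alpha)$, and suppose that $\alpha(b)c_\alpha\in
u^jR[[u]]$ for all $\alpha$, where $j\in\Z$. Then $c_\alpha\in
u^{j+1}R[[u]]$. Since $\Ad(x_\alpha(c))b=b-\alpha(b)ce_\alpha$, we obtain
\[
g*B\equiv B-\sum_\alpha\alpha(b)c_\alpha e_\alpha \pmod{\fg_{j+1}}
\]
for all $B\in b+\fg_0$. Taking $j$ maximal gives the first statement and
the uniqueness in the second. The same formula shows that if the component
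of $B$ outside $\fl$ lies in $\fg_j$ with $j\ge1$, then it can be moved
into $\fg_{j+1}$ without changing $B$ modulo $\fg_j$. Existence follows by
passing to the limit.
\end{proof}

\begin{lem}\label{determined}
Let $R$ be a $\C$-algebra, and take $B\in A+\fg_j$ with $j\ge1$. There is
a unique $g\in G_1$ with $g\cdot B=A$. It lies in $G_j$, and it is fixed
by $\Gamma$ if $B$ is.
\end{lem}
\begin{proof}
The previous proof reduces both existence and uniqueness to the group $L$.
There, one solves for $g$ order by order, using the invertibility of
$i+\ad\Lambda$ for $i\ge1$. The last assertion follows from uniqueness.
\end{proof}

\subsection{Moduli stacks}

Let $\bA=(A_x)_{x\in S}$ be a collection of formal types. We usually omit
the subscript $x$. Let $\cX$ be the root stack of $X$ with order $e_x$ at
$x$. A \emph{frame} at $x$ of a $G$-bundle on $\cX$ is a trivialization
over the formal $u$-disk in which $\Gamma$ acts through $\gamma$. For an
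effective divisor $D$ supported on $S$, let $\Conn(\cX,D)$ be the stack of
$G$-bundles on $\cX$ endowed with a connection whose poles are bounded by
$D$. It is algebraic and locally of finite type.

\begin{defn}
For $D$ sufficiently large, $\cM(\bA)\subset\Conn(\cX,D)$ is the reduced
substack of connections whose matrix at each $x$ lies in $A+\fg_1$ in some
frame. Its reduced closure is denoted by $\bM(\bA)$.
\end{defn}

The substack $\cM(\bA)$ is locally closed, since it is defined by an orbit
of $G_0^\Gamma$ on $\fg_{-r}/\fg_1$ at each $x$. The condition on
$\Lambda$ implies that every automorphism of $\tau+A$ over $\C((u))$ is
constant. In view of Lemma~\ref{determined}, restriction to $U$ therefore
identifies $\cM(\bA)(\C)$ with the groupoid of all $G$-connections on $U$
with formal types $\bA$.

\begin{lem}\label{closed}
If all the formal monodromies are semisimple, then $\bM(\bA)=\cM(\bA)$.
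\end{lem}
\begin{proof}
We first show by induction on $r$ that the $G_0$-orbit $O$ of any
$b\in\ft_{-r}/\ft_1$ is closed in $\fg_{-r}/\fg_1$. The adjoint orbit of
the leading coefficient $b_{-r}$ is closed. This settles the case $r=0$,
and in general it allows us to restrict to the affine space of elements
with leading coefficient $b_{-r}$. Let $H=Z_G(b_{-r})$. Solving order by
order, one sees that conjugation identifies this space with the product of
$\prod_{\alpha\notin\Phi_H}x_\alpha(u\C[u]/u^{r+1})$ and the analogous
space for $\fh$. The part lying in $O$ corresponds to the $H_0$-orbit of
$b$, which is closed by induction applied to $b-b_{-r}u^{-r}$.

If $\Lambda$ is semisimple, then $A$ lies in such an orbit $O$. The
variety $O^\Gamma$ is smooth, with tangent space $[\fg_0^\Gamma,B]$ at
$B$. Hence, the $G_0^\Gamma$-orbits in it are open, and so also closed.
\end{proof}

Let $K$ be the stabilizer of $A+\fg_1$ in $G_1^\Gamma$. It contains
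$L_1^\Gamma$ and $G_{r+1}^\Gamma$. We let $\tM=\tM(\bA)$ be the stack of
meromorphic connections on $\cX$ together with, at each $x$, a $K$-orbit
of frames in which the matrix lies in $A+\fg_1$. This is the quotient by
$\prod_xK/G_{r+1}^\Gamma$ of the corresponding stack with frames modulo
$u^{r+1}$. Thus, it is algebraic and is covered by countably many smooth
charts of finite type. Its image in $\Conn(\cX,D)$ is $\cM(\bA)$.

\subsection{Regular centralizers}\label{sec:J}

We now work over an algebraically closed field $k$ of characteristic $p$,
with $p$ large compared to $n$ and the order of the Weyl group. Let
$\chi:\fg\to\fc$ be the adjoint quotient, and let $J\to\fc$ be the
fiberwise neutral component of the regular centralizer; see
\cite[Section 2]{Ngo} and \cite[Section 2]{CZ}. It is a smooth commutative
group scheme. There are homomorphisms $\iota_\phi:J_{\chi(\phi)}\to
Z_G(\phi)$, depending algebraically and $G$-equivariantly on $\phi\in\fg$,
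which identify $J_{\chi(\phi)}$ with $Z_G(\phi)^0$ when $\phi$ is regular.
There is also a section $\theta$ of $\Lie J$ with
$\iota_\phi(\theta(\chi(\phi)))=\phi$. These structures are equivariant
for scaling, so they may be twisted by a line bundle. We will use three
further properties.

\begin{enumerate}
\item[(J1)] If $P$ is parabolic and $\phi\in\Lie P$, then $\iota_\phi$
takes values in $P$. This follows from the density of the regular
semisimple elements in $\Lie P$.
\item[(J2)] Over the open subset of $\fc_L$ where $\ad\phi$ is invertible
on $\fg/\fl$, the pullback of $J$ is the analogous group scheme $J^L$,
compatibly with $\iota$ and $\theta$. Indeed, such a $\phi\in\fl$ has the
same centralizer in $L$ and in $G$. Moreover, $J^L$ contains $Z(L)^0$ and
is invariant under translation by $\Lie Z(L)$.
\item[(J3)] The fiber of $J$ over any field is the product of a torus and
a vector group. Geometrically, the torus is the connected center of a Levi
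subgroup. To see this, apply the Jordan decomposition to the point of the
Kostant section; it is rational because $p>n$.
\end{enumerate}
By (J3), the fiber of $J$ over a $C_1$ field has vanishing $H^1$ and
$H^2$~\cite[Chapter X, \S7]{Se}.

Let $\Fr:X\to X'$ be the relative Frobenius morphism. The $p$-curvature of
a connection $(E,\n)$ on $U$ is the horizontal section
$\psi=\n_\partial^p$ of $\ad E$. Near $x$, we also use
$\Psi=\n_\tau^p-\n_\tau=(\tau z)^p\psi$. If $\phi$ is any horizontal
section of $\ad E$, then $\chi(\phi)$ is the pullback of a map
$a:U'\to\fc$, and $\iota_\phi:\Fr^*J_a\to\Aut(E)$ is horizontal. One can
thus twist $(E,\n,\phi)$ by a $\Fr^*J_a$-torsor $\cT$ with connection, and
\begin{equation}\label{twist}
\psi(\cT\wedge E)=\psi(E)+\iota_\phi(\psi(\cT)).
\end{equation}
On the trivial torsor, $\partial+w$ has $p$-curvature
$w^{[p]}+\partial^{p-1}w$. By Cartier descent, torsors with a connection
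of $p$-curvature zero are the same as torsors on the Frobenius twist. We
refer to \cite[Section 3 and Appendix A]{CZ} for these facts, which are
local on the curve and hold in families. They are stated there for the
full regular centralizer, and they pass to its neutral component because
$\Fr$ is a universal homeomorphism.

\section{Bounded families}\label{sec:bounded}

Let $\Omega$ be an extension of the ground field with a nonarchimedean
absolute value that is trivial on the ground field. The \emph{Gauss norm}
on the function field $\Omega(U)$ is determined by $|\sum c_j\otimes
b_j|=\max|c_j|$, where $c_j\in\Omega$ and the $b_j\in\cO(U)$ are linearly
independent. Note that $|\partial g|\le|g|$ for all $g\in\Omega(U)$. A
connection on $U_\Omega$ is \emph{bounded} if, in the representation $V$,
the operator $\n_\partial$ preserves a lattice over the valuation ring of
$\Omega(U)$.

A \emph{test curve} in a complex scheme or stack $Z$ is a smooth pointed
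curve $(\Sigma,0)$ with a morphism $\Sigma\setminus0\to Z$. If $Z$
parameterizes connections on $U$, we call the test curve bounded if the
connection over $\C(\Sigma)$ is bounded for the valuation at $0$.

\begin{prop}\label{extend}
After replacing $(\Sigma,0)$ by a ramified cover of a neighborhood of $0$,
a bounded test curve in $\Conn(\cX,D)$ extends over $0$. The same is true
for $\Conn(X,D)$.
\end{prop}
\begin{proof}
By Steinberg's theorem, we may assume that the bundle is generically
trivial on $X\times\Sigma$. Let $\hbar$ be a parameter at $0$, and write
$\n_\partial=\partial+B$ with $B\in\fg(F)$, where $F=\C(X)((\hbar))$. For
$y\in X_*(T)\otimes\Q$, define the depth of $B$ at $y$ to be the least
$d\ge0$ such that $\hbar^d\Ad(\hbar^y)B$ is integral. Minimizing over $y$
is a linear program with integer constants, whose coefficient matrix
belongs to a finite list determined by $\Phi$. The minimum is thus
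attained and has bounded denominator. Consequently, we can choose a gauge
transform of $B$ by $G(F)$ and a point $y$ for which the depth $d$ is as
small as possible.

Suppose that $d>0$, and let $\beta\in\fg(\C(X))$ be the reduction of
$\hbar^d\Ad(\hbar^y)B$. On the corresponding lattice, $\n_\partial^j$ has
leading term $\hbar^{-dj}\beta^j$. Since the connection is bounded,
$\beta$ is nilpotent. It is also an eigenvector for $\exp(2\pi iy)$. Let
$H\supset T$ be the connected centralizer of this element. By the graded
Jacobson--Morozov theorem, $\beta$ has weight $2$ for a cocharacter $\nu$
of $H$ defined over $\C(X)$. Choose $g\in H(\C(X))$ conjugating $\nu$ into
$T$. The element $\hbar^{-y}g\hbar^y$ lies in $G(F)$. Since $d>0$, its
gauge action preserves the depth at $y$ and replaces $\beta$ by
$\Ad(g)\beta$. We may therefore assume that $\nu\in X_*(T)$. The depth at
$y+\epsilon\nu$ is then less than $d$ for small rational $\epsilon>0$, a
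contradiction.

Hence, $d=0$. After a ramified base change, some element of $G(F)$ makes
$B$ integral. Since $G$ is a rational variety, this element can be
approximated by one in $G(\C(X\times\Sigma))$ with the same property. The
bundle and its connection now extend to the complement of finitely many
points of $\cX\times0$. A $G$-bundle on a smooth surface extends uniquely
across a point~\cite[Th\'eor\`eme 6.13]{CTS}, and uniqueness allows us to
apply this on \'etale charts. The connection extends by Hartogs' theorem.
\end{proof}

\begin{defn}
Let $Z$ be a reduced scheme of finite type over $\C$ which parameterizes
connections on $U$. A function $f\in\cO(Z)$ is \emph{controlled} if its
pullback to every bounded test curve is regular at $0$.
\end{defn}

In characteristic $p$, let $h_1,\dots,h_n$ be the coefficients of the
characteristic polynomial of $\psi$ in the representation $V$.

\begin{prop}\label{growth}
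Suppose that $Z$ is integral and that $f$ is controlled. After shrinking
$Z$, there are an integer $\ell$ and a model of these data over a finitely
generated ring $R_0\subset\C$ with the following property. Let $R_0\to k$
be a map to a field of characteristic $p>0$, and let $\Omega$ be an
extension of $k$ with an absolute value trivial on $k$. Then, for all
$s\in Z(\Omega)$,
\[
|f(s)|\le\max(1,|h_1(s)|,\dots,|h_n(s)|)^{\ell/p}.
\]
\end{prop}
\begin{proof}
Take $Z$ affine. By the cyclic vector lemma, the vector bundle on $Z\times
U$ associated to $V$ has a section $v$ such that $v,\n_\partial
v,\dots,\n_\partial^{n-1}v$ are generically independent. They satisfy a
relation $\sum_{i=0}^nP_i\n_\partial^{n-i}v=0$ with $P_0\ne0$. Write
$P_i=\sum_jP_{ij}\otimes b_j$, where $P_{ij}\in\cO(Z)$ and the
$b_j\in\cO(U)$ are linearly independent. Shrink $Z$ so that $v$ is cyclic
on every fiber and each nonzero $P_{0j}$ is a unit.

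Fix $j$ with $P_{0j}\ne0$. If all the functions $P_{il}/P_{0j}$ are
regular on a test curve, then $|P_i/P_0|\le1$ for all $i$. The test curve
is then bounded, so $f$ is regular on it. The valuative criterion implies
that $f$ is integral over the algebra generated by the $P_{il}/P_{0j}$.
Choose $R_0$ so that the resulting monic equations hold over $R_0$, and so
that the $b_j$ remain independent and $v$ remains cyclic in all fibers.

Given $s$, set $\rho=\max_{i\ge1}(1,|P_i(s)/P_0(s)|^{1/i})$. The monic
equation for an index $j$ maximizing $|P_{0j}(s)|$ gives
$|f(s)|\le\rho^\ell$, where $\ell$ depends only on these equations. If
$\rho>1$, enlarge $\Omega$ so that $\rho=|\varpi|$ for some
$\varpi\in\Omega$. In the basis $\varpi^{-i}\n_\partial^iv$, we have
$\n_\partial=\partial+\varpi B$, where $B$ is an integral companion matrix
with nonnilpotent reduction. Therefore, $\varpi^{-p}\psi$ is integral and
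has the same reduction as $B^p$. It follows that $|h_i(s)|=\rho^{pi}$ for
some $i\ge1$, which proves the estimate.
\end{proof}

\section{Connections and Higgs bundles}\label{sec:higgs}

In this section, we relate the reduction of $\tM$ modulo $p$ to a stack of
Higgs bundles on $X'$. We first do this near a point of $S$.

\begin{conv}
Fix a finitely generated ring $R_0\subset\C$ over which the data of
Section~\ref{sec:prelim} are defined. We assume that the integers $e$ and
the leading coefficients of the nonzero $\alpha(q)$ are units and that the
groups $K/G_{r+1}^\Gamma$ are smooth. We work over an algebraically closed
field $k$ of sufficiently large characteristic $p$, equipped with a map
$R_0\to k$. The letter $C$ and the notation $O(\cdot)$ refer to constants
that are independent of $p$, of $k$ and of this map.
\end{conv}

\subsection{The local construction}

Set $\Psi_0=\Lambda^{[p]}-\Lambda$ and $a_0=\chi_L(\Psi_0)$. The map
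$w\mapsto w^{[p]}-w$ is an \'etale endomorphism of the vector group $(\Lie
J^L_{a_0})^\Gamma$, so it is surjective. Choose $w_0$ in this group with
$w_0^{[p]}-w_0=\theta(a_0)$, and put
\[
\sigma=\Lambda-\iota_{\Psi_0}(w_0)\in\fl^\gamma,
\]
where $\iota$ and $\theta$ are those of $L$. Since $\Lambda$ commutes with
$\Psi_0$, the equivariance of $\iota$ shows that it commutes with
$\iota_{\Psi_0}(w_0)$. Thus, $\sigma^{[p]}=\sigma$, and $\sigma$ is the
differential of a cocharacter of a maximal torus of $Z_G(\gamma)^0$. This
torus contains $\gamma$. By the Chinese remainder theorem, it has a
cocharacter $\eta$ such that
\[
d\eta(1)=\sigma\qquad\text{and}\qquad\eta(\zeta)=\gamma.
\]
These conditions only involve $\eta$ modulo $ep$, so we may assume that
its weights in $V$ are $O(p)$. The gauge transformation $\eta(u)$ takes a
frame in which a connection is $\tau+\sigma$ to a horizontal
trivialization over the punctured $t$-disk.

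Let $\cP$ be the affine space of $\Psi\in q^{[p]}+\Psi_0+\fg_1$ that are
fixed by $\Gamma$ and horizontal for $\tau+\sigma$. Over a $k$-algebra
$R$, these two conditions say that $\Ad(\eta(u))\Psi\in\fg(R((t^p)))$.

\begin{lem}\label{omega}
Suppose that $\Psi\in q^{[p]}+\Psi_0+\fg_1$ is fixed by $\Gamma$ and is
horizontal for some connection over $R((u))$. There is a section
$\omega(\Psi)$ of $\Lie J_{\chi(\Psi)}$ over $R((t))$ with the following
properties:
\begin{enumerate}
\item it is functorial in $R$, and it is the same for two such elements
that are conjugate under $G_1$;
\item the $p$-curvature of $\tau+\omega(\Psi)$, evaluated on $\tau$, is
$\theta(\chi(\Psi))$; and
\item $\iota_\Psi(\omega(\Psi))$ lies in $A-\sigma+\fg_1$, and it takes
values in $\fl$ if $\Psi$ does.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\alpha(q^{[p]})=\alpha(q)^p$, Lemma~\ref{split} applies to
$b=q^{[p]}$. It gives $g\in G_1$, unique up to $L_1$, such that
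$\Ad(g)\Psi=q^{[p]}+\Psi_L$ with $\Psi_L\in\Psi_0+\fl_1$. The point
$a_L=\chi_L(\Psi_L)$ depends only on the $G_1$-conjugacy class of $\Psi$.
Taking the $\fl$-component of the horizontality equation gives
$\tau\Psi_L=[\Psi_L,B]$ for some $B\in\fl(R((u)))$. Hence,
$a_L\in\fc_L(R[[u^p]])$. By Hensel's lemma, $w_0$ lifts uniquely to a
section $w$ of $\Lie J^L_{a_L}$ over $R[[u^p]]$ satisfying
$w^{[p]}-w=\theta(a_L)$.

Over $R((u^p))$, property (J2) identifies $J^L_{a_L}$ with
$J_{\chi(\Psi)}$, and it takes $q^{[p]}+\theta(a_L)$ to
$\theta(\chi(\Psi))$. Define $\omega(\Psi)=q+w$. By uniqueness, this
section satisfies (1) and is fixed by $\Gamma$. Since $G$ acts trivially
on $J$, the latter means that it is defined over $R((t))$. We have $\tau
w=0$, and $\tau^{p-1}q=q$ because $p>r$. The $p$-curvature is therefore
$q^{[p]}+w^{[p]}-w$, which proves (2).

Finally, $\iota_\Psi(\omega(\Psi))=\Ad(g^{-1})(q+\iota_{\Psi_L}(w))$, and
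$q+\iota_{\Psi_L}(w)\in A-\sigma+\fl_1$. The condition on $g$ in
Lemma~\ref{split}(1) for $b=q^{[p]}$ implies the condition for $b=q$. This
proves (3).
\end{proof}

\begin{lem}\label{localform}
Let $B\in A+\fg_1$ be a $\Gamma$-fixed matrix over an algebraically closed
extension of $k$. After a gauge transformation by $K$, its $p$-curvature
$\Psi$ lies in $\cP$, and $B=\sigma+\iota_\Psi(\omega(\Psi))$.
\end{lem}
\begin{proof}
The group $L_1$ is pro-unipotent and $p\nmid e$, so the coset in
Lemma~\ref{split}(2) has a $\Gamma$-fixed element. We may thus assume that
$B\in A+\fl_1$. As $q$ is central in $\fl$, it follows that $\Psi\in
q^{[p]}+\Psi_0+\fl_1$. By Lemma~\ref{omega} and \eqref{twist}, the matrix
$B'=B-\iota_\Psi(\omega(\Psi))$ lies in $\sigma+\fl_1^\Gamma$ and has
$p$-curvature zero.

If $B'\equiv\sigma+B_ju^j$ modulo $\fl_{j+1}$, then the coefficient of
$u^j$ in its $p$-curvature is $((j+\ad\sigma)^{p-1}-1)B_j$. Hence, $B_j$
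is in the image of $j+\ad\sigma$, and it can be removed by an element of
$L_j^\Gamma$. In the limit, an element of $L_1^\Gamma$ takes $B'$ to
$\sigma$. It does not change $\omega(\Psi)$. Since
$\iota_\Psi(\omega(\Psi))$ commutes with $\Psi$, we then have
$\Psi\in\cP$.
\end{proof}

\subsection{Splittings}

Let $t'$ be the parameter on $X'$ which pulls back to $t^p$, and set
\[
\cP'=(\tau z)^{-p}\Ad(\eta(u))\cP\subset\fg(R((t'))).
\]
The orders of the poles of $q^{[p]}$, $\eta(u)^{\pm1}$ and $(\tau z)^{\pm
p}$ are $O(p)$. We can therefore choose an integer $m_0$, independent of
$p$, such that the following hold at every $x\in S$:
\begin{itemize}
\item $\cP'$ is contained in $t'^{-m_0}\fg(R[[t']])$ and is stable under
translation by $t'^{m_0}\fg(R[[t']])$;
\item conjugation by $\eta(u)^{-1}$ takes the congruence subgroup and
subalgebra of level $t^{pm_0}$ into $G_{r+1}$ and $\fg_{r+1}$.
\end{itemize}
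Put $m=2m_0$, and let $S'\subset X'$ be the image of $S$.

\begin{defn}
A \emph{Higgs bundle} is a $G$-bundle $E'$ on $X'$ with a trivialization
over $mS'$ and a section $\phi$ of $\ad E'(m_0S')$. It is
\emph{admissible} if, at each point of $S'$, $\phi$ lies in $\cP'$ in some
(equivalently, any) formal extension of the trivialization.
\end{defn}

Admissibility is a system of affine linear equations in the Laurent
coefficients of $\phi$ of degree less than $m_0$.

Consider a family of admissible Higgs bundles over an affine $k$-scheme
$Y$ of finite type. Then $a=\chi(\phi)$ is a section of the twist of $\fc$
by $\cO(m_0S')$, so $J_a$ is a smooth group scheme on all of $X'\times Y$,
and it acts on $E'$ through $\iota_\phi$. Let $J_{a,m}$ be its dilatation
whose sections are the sections of $J_a$ trivial on $mS'$. At each $x$,
Lemma~\ref{omega} applied to $\Psi=(\tau z)^p\Ad(\eta(u)^{-1})\phi$ gives
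a section $\omega_x$ of $\Lie\Fr^*J_a$ on the punctured disk. It does not
depend on the formal trivialization.

\begin{defn}
A \emph{splitting} of $(a,(\omega_x))$ is a $\Fr^*J_a$-torsor $\cT$ on
$X$, with a trivialization over $pmS$ and a connection over $U$ of
$p$-curvature $\theta(a)$. We require that, in a formal extension of the
trivialization at $x$, the connection form be congruent to
$\omega_x\,du/u$ modulo $t^{pm}dt$.
\end{defn}

Since $d(t^{pm})=0$, the last condition is independent of the extension.
Let $\cW\to Y$ be the stack of splittings.

\begin{prop}\label{splittings}
The stack $\cW$ is algebraic, and $\cW\to Y$ is smooth and surjective. It
is a torsor under the Picard stack of $J_{a,m}$-torsors on $X'$.
\end{prop}
\begin{proof}
Splittings make sense \'etale locally on $X'\times Y$. The difference of
two splittings has a regular connection of $p$-curvature zero, and its
trivialization over $pmS=\Fr^{-1}(mS')$ is horizontal. By Cartier descent,
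it amounts to a $J_{a,m}$-torsor.

We next check that splittings exist locally. If $v$ is a section of $\Lie
J_a$ on $U'$, then the form $vz^{p-1}dz$ has $p$-curvature
$z^{p(p-1)}v^{[p]}-v$. This expression defines an \'etale surjective
endomorphism of $\Lie J_a$, so it takes the value $\theta(a)$ \'etale
locally. Near $x$, approximate $\omega_x\,du/u$ by an algebraic form. By
Lemma~\ref{omega}(2), the error in the $p$-curvature can be made to vanish
on $mS'$. The same computation with $t$ in place of $z$ removes the error
by a form $vt^{p-1}dt$ with $v$ vanishing on $mS'$.

Thus, the local splittings form a gerbe banded by $J_{a,m}$, whose
formation commutes with base change on $Y$, and $\cW$ is its Weil
restriction to $Y$. The Weil restriction along a proper flat morphism of a
quasi-separated algebraic stack, locally of finite presentation and with
affine stabilizers, is algebraic and locally of finite
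presentation~\cite[Theorem 1.3]{HR}. The obstructions to smoothness lie in
the second cohomology of a vector bundle on a curve, so they vanish.
Finally, over a geometric point of $Y$, the gerbe has an object at the
generic point of $X'$ by the vanishing of $H^2$. By the vanishing of
$H^1$, this object can be glued to objects over the henselizations at the
finitely many remaining points.
\end{proof}

Note that this proof only uses $a$, the $\omega_x$, and
Lemma~\ref{omega}(2). The next argument adapts Ng\^o's description of the
components of the Picard stack~\cite[Section 4.10]{Ngo}.

\begin{prop}\label{components}
Let $\kappa$ be the residue field of a point of $Y$. Each connected
component of $\cW_\kappa$ has at most $C$ geometric components.
\end{prop}
\begin{proof}
We first work over $\bar\kappa$. Let $\Pi$ be the group of components of
the stack of $J_{a,m}$-torsors. By (J3), there is a dense open set
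$U^\circ\subset U'$ over which $J_a$ is the product of a torus $Q$ and a
vector group. Let $\widetilde U\to U^\circ$ be the minimal Galois cover
splitting $Q$, and let $\Delta\subset\GL(X_*(Q))$ be its group.

Every torsor is generically trivial. Moreover, the generic fiber of $J_a$
satisfies weak approximation, since $Q$ is the quotient of an induced
torus by a torus, and tori have trivial $H^1$ over the completions. Hence,
every torsor is obtained from the trivial one by modifications at points
of $U^\circ$. The modifications coming from the vector group do not affect
the class in $\Pi$. Those coming from $Q$ are specified by a point of the
connected curve $\widetilde U$ and a cocharacter. We obtain a surjection
from the coinvariants $X_*(Q)_\Delta$ onto $\Pi$.

A $\Delta$-invariant character of $Q$ extends to a character of $J_a$ over
$X'$. Indeed, its divisor is a sum of fibers, as these are irreducible,
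and its restriction to the identity section is $1$. The degrees of the
associated line bundles define homomorphisms $\Pi\to\Z$, which show that
the kernel of $X_*(Q)_\Delta\to\Pi$ is torsion. There are only finitely
many conjugacy classes of finite subgroups of $\GL_j(\Z)$ for
$j\le\dim T$. Therefore, the rank of $\Pi$ and the order of its torsion
subgroup are at most $C$.

The set $\pi_0(\cW_{\bar\kappa})$ is a $\Pi$-torsor, and the absolute
Galois group of $\kappa$ acts on it through $\Pi\rtimes\Aut(\Pi)$. The
orbits are finite and $\Pi$ is finitely generated, so the image is a
finite group. Its intersection with $\Pi$ is torsion. Its image in
$\Aut(\Pi)$ has bounded order, by Minkowski's theorem and the bounds on
$\Pi$. Hence, every orbit has at most $C$ elements.
\end{proof}

\subsection{The global correspondence}

Let $(E',\phi)$ be an admissible Higgs bundle, and let $\cT$ be a
splitting. Give $\Fr^*E'$ its canonical connection. By \eqref{twist}, the
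bundle
\[
E_1=\cT\wedge\Fr^*E'
\]
has a connection on $U$ with $p$-curvature $\phi$. It is also trivialized
over $pmS$. Extend this trivialization formally, and apply the gauge
transformation $\eta(u)^{-1}$. The result is a frame of a new extension
$E$ of $E_1|_U$ to $\cX$. By the choice of $m$, this frame is well defined
modulo $G_{r+1}^\Gamma$, and the matrix of the connection lies in
$\sigma+\iota_\Psi(\omega(\Psi))+\fg_1=A+\fg_1$. The construction works in
families, so we obtain a morphism
\[
\mu:\cW\to\tM_k.
\]
The functions $h_i\circ\mu$ are the pullbacks under $\Fr$ of the
coefficients of the characteristic polynomial of $\phi$.

\begin{prop}\label{onto}
For each quasi-compact open substack of $\tM$ over $R_0$, there is a
quasi-compact open substack $\mathcal{B}\subset\Bun_G(X)$ over $R_0$ with
the following property. Every point of the former over an algebraically
closed extension of $k$ is obtained by the construction above from an
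admissible Higgs bundle with $E'$ in $\mathcal{B}$.
\end{prop}

Here, $X'$ is viewed as the fiber of $X$ over the composite of $R_0\to k$
with the Frobenius of $k$.

\begin{proof}
Let $(E,\n)$ be such a point, and choose frames as in
Lemma~\ref{localform}. The $p$-curvature determines data $(a,(\omega_x))$,
which have a splitting $\cT$ by the proof of
Proposition~\ref{splittings}. By Cartier descent, the trivialization of
$\cT$ has a formal extension in which the connection form is exactly
$\omega_x\,du/u$. The connection $\cT^{-1}\wedge E$ on $U$ has
$p$-curvature zero, so it descends, together with $\psi$, to a pair
$(E',\phi)$ on $U'$. In the induced frame at $x$, this connection is
$\tau+\sigma$. Applying $\eta(u)$ gives a trivialization of $E'$ on the
punctured $t'$-disk in which $\phi\in\cP'$. We use it to extend $E'$ to an
admissible Higgs bundle. By construction, twisting by $\cT$ recovers the
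given point.

It remains to choose $\cT$ so that $E'$ is bounded. Keep the notation of
the previous proof, and fix $b\in U^\circ$. The fiber of $\chi$ over
$a(b)$ is connected. By the rigidity of tori, $\iota_{\phi(b)}$ therefore
identifies $Q_b$, up to conjugacy, with the connected center of a standard
Levi subgroup, in a way that does not depend on $\cT$. Let $\Xi\subset
X^*(Q_b)$ consist of the restrictions of the sums of distinct roots and of
a fixed basis of $X^*(G)$. There are finitely many possibilities for the
pair $(X^*(Q_b),\Xi)$.

The characters of $J_a$ form a subgroup of $X^*(Q_b)$, on which
$\delta\mapsto\deg\delta(\cT)$ is linear. Twisting $\cT$ by the
modification at $b$ associated to $\nu\in X_*(Q_b)$ changes this
functional by $p\nu$. Rounding to a lattice point, we can arrange that
\begin{equation}\label{normalize}
|\deg\delta(\cT)|\le Cp\qquad\text{for all characters $\delta$ of $J_a$
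lying in $\Xi$.}
\end{equation}

Suppose that $E'_P$ is a reduction of $E'$ to a parabolic subgroup $P$,
possibly $G$, and that $\phi$ is a section of $\ad E'_P(m_0S')$. By (J1),
it induces a reduction of $E_1$, and hence a reduction $E_P$ of $E$. The
bundles $E$ and $E_1$ differ by the modifications $\eta(u)$. For a fixed
character $\delta$ of $P$, this gives
\[
\deg\delta(E_P)=p\deg\delta(E'_P)+\deg(\delta\circ\iota_\phi)(\cT)+O(p).
\]
Since $E$ varies in a quasi-compact family, the degrees of the subbundles
of $\ad E$ are bounded above. Take $\delta$ to be the determinant of $P$
on $\Lie P$, or a basis character of $G$. We deduce from
\eqref{normalize} that
\begin{equation}\label{degrees}
\deg\ad E'_P\le C,\qquad\text{and}\qquad|\deg\delta(E')|\le C\ \text{ for
the basis characters.}
\end{equation}

We conclude with the usual boundedness argument for Higgs bundles
(cf.~\cite{Ni}). By \cite[Satz 2.2.6]{Ha}, $E'$ has a Borel reduction for
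which the degree $d_\alpha$ of the line bundle associated to each simple
root is bounded below in terms of the genus. Let $P$ be the maximal
parabolic subgroup associated to $\alpha$. If $d_\alpha$ exceeds a
suitable constant, then $d_\beta>m_0|S|$ for every root $\beta$ in the
unipotent radical of $P$. In this case, $(\ad E'/\ad E'_P)(m_0S')$ has no
sections, so \eqref{degrees} applies and gives $d_\alpha\le\deg\ad E'_P\le
C$. Thus, the degree of the Borel reduction lies in a fixed finite set.
The stack of Borel bundles of a given degree is of finite type over $R_0$,
and the result follows.
\end{proof}

\section{Regular functions on moduli stacks}\label{sec:functions}

\subsection{The main theorems}

\begin{thm}\label{main}
Let $\bA$ be any collection of formal types. Every regular function on the
normalization of $\bM(\bA)$, and hence on $\bM(\bA)$, is locally constant.
If the formal monodromies are semisimple, the same holds for $\cM(\bA)$.
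\end{thm}

One often works with bundles on $X$ itself and imposes conditions on the
formal disks. To cover this situation, we make the following definition.

\begin{defn}
A \emph{local condition} at $x$ is a subset $\cC_x\subset
t^{-d}\fg[[t]]\,dt$ which is stable under the gauge action of
$G(\C[[t]])$, is defined by a constructible condition on finitely many
coefficients, and meets only finitely many gauge orbits of $G(\C((t)))$.
Given local conditions $\cC=(\cC_x)$, we let $\bM(\cC)$ be the reduced
closure in $\Conn(X,D)$, for $D$ large, of the locus where they hold.
\end{defn}

For example, one may require a simple pole whose residue lies in a given
adjoint orbit, in its closure, or in a given fiber of $\chi$. The
$G(\C[[t]])$-orbit of any formal connection is also a local condition.
Indeed, Lemma~\ref{determined} implies that it is stable under
perturbations of sufficiently high order.

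\begin{thm}\label{lattices}
For any local conditions $\cC$, every regular function on the
normalization of $\bM(\cC)$ is locally constant.
\end{thm}

Both theorems are consequences of the following statement, which is proved
in Section~\ref{sec:proof}.

\begin{thm}\label{liouville}
Let $Z_1\to\tM(\bA)$ be a smooth morphism from a scheme of finite type,
and let $Z=(Z_1)_{\mathrm{red}}$. Every controlled function on $Z$ is
locally constant.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a regular function on the normalization of an irreducible
component $\cZ$ of $\bM(\bA)$. Choose a dense normal open substack
$\cZ^\circ\subset\cZ$ which is open in $\bM(\bA)$ and contained in
$\cM(\bA)$. By Proposition~\ref{extend}, a bounded test curve in
$\cZ^\circ$ extends, after a ramified base change, to a map
$\Sigma\to\cZ$. This map lifts to the normalization, so $f$ is regular on
it. Hence, $f$ is controlled on the reduction of each smooth chart of the
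preimage of $\cZ^\circ$ in $\tM$. By Theorem~\ref{liouville}, $f$ takes
countably many values on $\cZ^\circ(\C)$, and so it is constant. The last
assertion follows from Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattices}]
Let $\bA$ be one of the finitely many collections of formal types that
occur, and let $Z_1$ be a smooth affine chart of $\tM(\bA)$. By
Lemma~\ref{determined}, the family over $Z_1$ is constant on the punctured
disks. The extensions of these constant connections to the $t$-disks are
parameterized by a product of affine Grassmannians. Those which satisfy
$\cC$ form a countable union of smooth locally closed subvarieties $N$.
Gluing gives countably many morphisms $Z\times N\to\bM(\cC)$, and their
images cover the locus where $\cC$ holds. Each map $Z_1\times
N\to\tM(\bA)$ is smooth. The previous proof now applies, with the
preimages of $\cZ^\circ$ in the $Z\times N$ in place of the charts.
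\end{proof}

We record a consequence for the moduli space $M^\alpha(\nu)$ of
$\alpha$-stable $\nu$-parabolic connections of rank $n$ with reduced polar
divisor $D\ne0$~\cite{In}. Its points are logarithmic connections with a
full flag at each pole, on whose graded pieces the residue acts by
prescribed scalars $\nu$. As in \cite{In}, we assume that semistability
implies stability, that $n\deg D>2n+2$ in genus zero, and that $\deg D>1$
in genus one. Inaba has shown that $M^\alpha(\nu)$ is then smooth and
irreducible and that its Riemann--Hilbert map to the character variety is
proper~\cite[Theorem 2.2]{In}.

\begin{cor}\label{parabolic}
For all exponents $\nu$, every regular function on $M^\alpha(\nu)$ is
constant.
\end{cor}
\begin{proof}
Along a bounded test curve, the underlying logarithmic connections have a
limit by Proposition~\ref{extend}. Their images in the character variety
therefore converge. By properness, a punctured neighborhood of $0$ has
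relatively compact image in $M^\alpha(\nu)$. Thus, every regular function
is controlled. We conclude as in the previous proof, with affine flag
varieties in place of affine Grassmannians.
\end{proof}

\begin{exam}\label{closureneeded}
Theorem~\ref{main} can fail for $\cM(\bA)$ itself. Take $G=\mathrm{SL}_2$
and three points $x_i\in\mathbb{A}^1\subset\mathbb{P}^1$, each with $e=1$,
$q=0$ and $\Lambda$ nonzero nilpotent. Three unipotent elements of
$\mathrm{SL}_2$ with product $1$ have a common fixed vector. Hence, the
points of $\cM(\bA)$ are the connections $d+\sum_ic_i\Lambda\,dz/(z-x_i)$
with all $c_i\ne0$ and $\sum c_i=0$, up to simultaneous scaling of the
$c_i$. The ratio $c_1/c_2$ is a regular function on $\cM(\bA)$ which is
not locally constant.
\end{exam}

\subsection{Proof of Theorem~\ref{liouville}}\label{sec:proof}

We may assume that $Z_1$ is affine and irreducible. Suppose that $f$ is
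controlled and nonconstant. Shrink $Z_1$, and choose $R_0$ so that
Proposition~\ref{growth} and the conventions of Section~\ref{sec:higgs}
hold and $Z_1\to\tM$ is smooth over $R_0$. After localizing $R_0$, every
geometric fiber $Z_k$ is integral, and $f$ is nonconstant on it. Since
$Z_1\times_{\tM}Z_1\to Z_1$ is of finite type, the geometric fibers of
$Z_1\to\tM$ have at most $C$ components. The ring $R_0$ maps to
algebraically closed fields $k$ of arbitrarily large characteristic, so it
suffices to show that $f$ is constant on $Z_k$ for large $p$.

Let $\mathcal{B}$ be the substack given by Proposition~\ref{onto} for the
image of $Z_1$. The stack of Higgs bundles whose underlying bundle lies in
$\mathcal{B}$ is of finite type over $R_0$. Choose a smooth surjection
onto it from an affine scheme $Y_0$ of finite type. Embed $Y_0$ in an
affine space whose coordinates include the Laurent coefficients of $\phi$
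of degree less than $m_0$, as well as the coordinates of the
characteristic polynomial of $\phi$ in fixed bases of the spaces
$H^0(X,\cO(im_0S))$. (We localize $R_0$ so that these are free and commute
with base change.) Over $k$, the admissible Higgs bundles on $X'$ form a
linear section $Y$ of a fiber of $Y_0$. By B\'ezout's theorem, each
irreducible component of $Y$ has degree at most $C$.

Let $\cW$ be the stack of splittings over $Y$, and use $\mu$ to form
\[
\cW_1=\cW\times_{\tM_k}Z_{1,k}.
\]
This stack is smooth over $Y$. By Proposition~\ref{onto}, some irreducible
component of $\cW_1$ dominates $Z_k$. By flatness, its generic point lies
over the generic point of an irreducible component $Y_1$ of $Y$. Give
$Y_1$ the reduced structure, set $\kappa=k(Y_1)$, and let $\mathcal{V}$ be
the corresponding connected component of the smooth stack
$\cW_{1,\kappa}$. Then $\mathcal{V}$ dominates $Z_k$, and we must show
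that the pullback of $f$ to $\mathcal{V}$ lies in $k$.

By Proposition~\ref{components} and the bound on the fibers of
$Z_1\to\tM$, the stack $\mathcal{V}$ has at most $C$ geometric components.
On each of them, the $h_i$ have coefficients in $\bar\kappa$.
Proposition~\ref{growth} therefore gives $|f|\le1$ for every absolute
value on the function field of a smooth chart that is trivial on
$\bar\kappa$. Hence, $f$ is constant on each geometric component. Since
$\mathcal{V}$ is geometrically reduced, $\kappa(f)$ is a separable
extension of $\kappa$, and its degree is at most $C$.

Let $\overline Y$ be the normalization in $\kappa(f)$ of the projective
closure of $Y_1$, and let $v$ be the valuation associated to a prime
divisor of $\overline Y$. The pullback to $\overline Y$ of the hyperplane
at infinity has degree $[\kappa(f):\kappa]\deg Y_1\le C$. Therefore,
$v\ge-C$ on each affine coordinate, and in particular on the coefficients
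of the $h_i$. Extend $v$ to the function field of a smooth chart of
$\mathcal{V}$. A second application of Proposition~\ref{growth} gives
\[
v(f)\ge-C\ell/p.
\]
If $p>C\ell$, then the integer $v(f)$ is nonnegative. Thus, $f$ has no
poles on the normal projective variety $\overline Y$, and so $f\in k$.
This contradiction completes the proof.\qed

\begin{thebibliography}{BIKS}

\bibitem[Ar]{Ar} D.~Arinkin, \emph{Orthogonality of natural sheaves on
moduli stacks of $SL(2)$-bundles with connections on $\mathbb{P}^1$ minus
4 points}, Selecta Math. (N.S.) \textbf{7} (2001), 213--239.

\bibitem[AF]{AF} D.~Arinkin and R.~Fedorov, \emph{An example of the
Langlands correspondence for irregular rank two connections on
$\mathbb{P}^1$}, arXiv:1003.6112.

\bibitem[BV]{BV} D.~G. Babbitt and V.~S. Varadarajan, \emph{Formal
reduction theory of meromorphic differential equations: a group theoretic
view}, Pacific J. Math. \textbf{109} (1983), 1--80.

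\bibitem[BB]{BB} R.~Bezrukavnikov and A.~Braverman, \emph{Geometric
Langlands correspondence for $\mathcal{D}$-modules in prime
characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. \textbf{3} (2007).

\bibitem[Bi]{Bi} I.~Biswas, \emph{Moduli space of $G$-connections on an
elliptic curve}, arXiv:1504.01821.

\bibitem[BIKS]{BIKS} I.~Biswas, M.~Inaba, A.~Komyo and M.-H. Saito,
\emph{Moduli spaces of framed logarithmic and parabolic connections on a
Riemann surface}, arXiv:2504.00931.

\bibitem[BR]{BR} I.~Biswas and N.~Raghavendra, \emph{Line bundles over a
moduli space of logarithmic connections on a Riemann surface}, Geom.
Funct. Anal. \textbf{15} (2005).

\bibitem[BY]{BY} P.~Boalch and D.~Yamakawa, \emph{Twisted wild character
varieties}, arXiv:1512.08091.

\bibitem[BS1]{BS1} C.~L. Bremer and D.~S. Sage, \emph{A theory of minimal
$K$-types for flat $G$-bundles}, Int. Math. Res. Not. (2018).

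\bibitem[BS2]{BS2} C.~L. Bremer and D.~S. Sage, \emph{Flat $G$-bundles and
regular strata for reductive groups}, arXiv preprint, 2013.

\bibitem[CZ]{CZ} T.-H. Chen and X.~Zhu, \emph{Non-abelian Hodge theory for
algebraic curves in characteristic $p$}, Geom. Funct. Anal. \textbf{25}
(2015); arXiv:1306.0299.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann.
\textbf{244} (1979), 105--134.

\bibitem[dCZ]{dCZ} M.~A. de Cataldo and S.~Zhang, \emph{Logarithmic
non-abelian Hodge theory for curves in prime characteristic},
arXiv:2501.09850.

\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, \emph{Proof of the geometric
Langlands conjecture V: the multiplicity one theorem}, arXiv:2409.09856.

\bibitem[Gr]{Gr} M.~Groechenig, \emph{Moduli of flat connections in
positive characteristic}, Math. Res. Lett. \textbf{23} (2016).

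\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and
algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Ha]{Ha} G.~Harder, \emph{Halbeinfache Gruppenschemata \"uber
vollst\"andigen Kurven}, Invent. Math. \textbf{6} (1968), 107--149.

\bibitem[In]{In} M.~Inaba, \emph{Moduli of parabolic connections on a
curve and Riemann--Hilbert correspondence}, arXiv:math/0602004.

\bibitem[LP]{LP} Y.~Laszlo and C.~Pauly, \emph{On the Hitchin morphism in
positive characteristic}, Int. Math. Res. Not. (2001), 129--143.

\bibitem[Lau]{Lau} G.~Laumon, \emph{Transformation de Fourier
g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[LS]{LS} M.~Li and H.~Sun, \emph{Tame parahoric nonabelian Hodge
correspondence in positive characteristic over algebraic curves},
arXiv:2109.00850.

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types
for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

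\bibitem[Ng]{Ngo} B.~C. Ng\^o, \emph{Le lemme fondamental pour les
alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem[Ni]{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a
curve}, Proc. London Math. Soc. \textbf{62} (1991), 275--300.

\bibitem[OV]{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory
in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007), 1--138.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in
Mathematics 67, Springer, 1979.

\bibitem[Sh]{Sh} S.~Shen, \emph{Non-abelian Hodge correspondence for
semistable parabolic connections on curves in positive characteristic},
arXiv:2611.18317.

\bibitem[Si]{Si} A.~Singh, \emph{Moduli space of logarithmic connections
singular over a finite subset of a compact Riemann surface},
arXiv:1912.01288.

\end{thebibliography}

\end{document}
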